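\documentclass[10pt, oneside, a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.4em}-- ]
\titleformat{\section}{\center\Large\bfseries}{\thesection.}{0.2em}{}[]

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\C}{\mathbb{C}}
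\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{Isogenies of elliptic curves beyond bounded gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
We bound the isogenies, the torsion and the index of the Galois image of non-isotrivial elliptic curves over the function fields of all smooth complex plane curves by one absolute constant.
We do the same for ample curves on K3 surfaces, and treat several other families of unbounded gonality.
Along the way, we give a criterion for a morphism between curves to extend to an ambient surface.

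\section*{Introduction}

Let $Y$ be a smooth irreducible projective curve over $\C$, of genus $g(Y)$, and let $K:=\C(Y)$.
For an elliptic curve $E$ over $K$, we denote by $G_E\subset\SL_2(\widehat{\Z})$ the image of $\Gal(\overline{K}/K)$ acting on the torsion points of $E$.

When $E$ is non-isotrivial, its arithmetic is constrained by the geometry of $Y$.
Griffon and Pazuki \cite{GP} proved that two isogenous non-isotrivial elliptic curves over $K$ are linked by an isogeny of degree at most $49\max\{1,g(Y)\}$.
Abramovich's theorem on the gonality of modular curves \cite{Abr} bounds this degree, and the index of $G_E$, linearly in the gonality of $Y$.
The recent torsion bounds for Abelian varieties of Looper--Yap \cite{LY} and Gao--Gu \cite{GG} also involve the genus or the gonality of the base.

These bounds must depend on $Y$, since $Y$ may itself be a modular curve.
But must they grow when $Y$ runs through, say, the smooth plane curves?
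We show that they need not. Consider the following classes of curves:
\begin{itemize}
\item[(a)] smooth plane curves and, more generally, smooth curves on smooth projective toric surfaces;
\item[(b)] smooth ample curves on K3 surfaces;
\item[(c)] for a fixed $n\geq 2$, smooth complete intersection curves in $\PP^n$;
\item[(d)] for a fixed $\delta\in(0,1]$, normalisations of irreducible plane curves of any degree $d$ whose singular points, including the infinitely near ones, have multiplicities $m_i$ with $\sum m_i^2\leq(1-\delta)d^2$;
\item[(e)] for a fixed smooth projective surface $S$ with an ample divisor $H$, smooth members of the linear systems $|dH|$, $d\geq1$.
\end{itemize}

\begin{itheo}\label{A}
For each of these classes there is a constant $N$ with the following property.
Let $Y$ be any curve in the class, and let $E$ be a non-isotrivial elliptic curve over $K=\C(Y)$. Then
\[ [\SL_2(\widehat{\Z}):G_E]\leq N \qquad\text{and}\qquad |E(K)_{\mathrm{tors}}|\leq N^2.\]
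Moreover, if $E'/K$ is $\overline K$-isogenous to $E$, there is a $\overline K$-isogeny $E\to E'$ of degree at most $N$.
\end{itheo}

In cases (a) and (b), \emph{the constant $N$ is absolute}.
No genericity assumption is made on $Y$, and $E$ may have any number of places of bad reduction.
For comparison, a smooth plane curve of degree $d\geq2$ has gonality $d-1$, so that \cite{Abr} gives a bound linear in $d$.
A smooth curve which generates the Picard group of a K3 surface has the largest gonality that its genus allows \cite{Laz86}, and the bounds quoted above are then linear in the genus.

\paragraph{}
Theorem \ref{A} follows from a statement about maps to modular curves, which applies to Shimura curves too.
For a lattice $\Gamma\subset\PSL_2(\R)$, let $X_\Gamma$ be the compact Riemann surface obtained by adding the cusps, if any, to $\Gamma\backslash\HH$.

\begin{itheo}\label{B}
For each of the classes {\rm (a)--(e)} there is a constant $v$ such that no curve in the class has a non-constant morphism to $X_\Gamma$, for any congruence arithmetic lattice $\Gamma$ of covolume greater than $v$.
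\end{itheo}

Anni, Assaf and Lorenzo Garc\'ia \cite{AAL} showed that only finitely many modular curves \emph{are} smooth plane curves.
A comparison of genus and gonality suffices for this.
It does not rule out a covering by a plane curve of much larger degree.
For such coverings, see \cite[Lemma 20.3]{Max} for a lower bound on their degree, and \cite{Norm} for the case where the target is also a smooth plane curve.

Our proof uses another invariant of a curve $X$ of genus at least $2$.
This number $\beta(X)$ measures how many sections a semistable vector bundle of slope at most $g(X)-1$ can have, whatever its rank (Definition \ref{def:beta}).
We prove that $\beta(X_\Gamma)$ tends to $0$ as the covolume grows, and we establish the following criterion.

\begin{itheo}\label{C}
Let $Y$ be a smooth irreducible curve with $Y^2>0$ on a smooth projective surface $S$.
Let $f:Y\to X$ be a non-constant morphism to a curve of genus at least $2$.
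Assume that $Y$ carries a line bundle $L$ with
\[ \deg L<Y^2/9 \qquad\text{and}\qquad h^0(Y,L)>\beta(X)\,(g(Y)-1).\]
Then $f$ extends to a morphism $S\to X$.
\end{itheo}

Serrano's extension theorem \cite{Ser} requires $\deg f$ to be small in terms of $Y^2$.
Theorem \ref{C} has no hypothesis on $\deg f$.
Its proof builds on a theorem of Smith and Vogt \cite{SV} about Abelian varieties of effective divisor classes, which is the source of the constant $9$.
In case (b) a suitable $L$ need not exist, and we work with a bundle of higher rank on the surface instead.

Section \ref{sec:prelim} collects the results that we quote about vector bundles.
We estimate $\beta$ in sections \ref{sec:beta} and \ref{sec:modular}, and prove Theorem \ref{C} in section \ref{sec:extension}.
Section \ref{sec:K3} deals with K3 surfaces.
Theorems \ref{A} and \ref{B} are deduced in section \ref{sec:final}.
The method is specific to characteristic $0$, and we do not know whether the dependence on $n$ in (c) can be removed.

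\section{Preliminaries about vector bundles}\label{sec:prelim}

All varieties are over $\C$.
Unless otherwise stated, curves and surfaces are smooth, irreducible and projective.

\subsection{Bundles on curves}

The slope of a non-zero vector bundle $V$ on a curve is $\mu(V):=\deg V/\rk V$.
We write $\mu_{\max}(V)$ for the largest slope of a non-zero subbundle of $V$.

\begin{defi}\label{def:beta}
For a curve $X$ of genus $g\geq2$, we set
\[ \beta(X):=\sup\left\{\frac{h^0(X,V)}{(g-1)\rk V}\ :\ V\neq0,\ \mu_{\max}(V)\leq g-1\right\}.\]
\end{defi}

Taking $V=\OO_X$ gives $\beta(X)\geq 1/(g-1)$.
Every $V$ in the definition has a filtration whose quotients are stable of slope at most $g-1$.
Since $h^0$ is subadditive, the supremum may be taken over stable bundles only.
We will use $\beta$ through the following observation.

\begin{lemm}\label{lem:twist}
Let $f:Y\to X$ be a non-constant morphism of curves, with $g:=g(X)\geq2$, and let $F$ be a non-zero vector bundle on $Y$.
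\begin{itemize}
\item[\rm(i)] If $h^0(Y,F)>\beta(X)\,(g(Y)-1)\rk F$, then $\mu_{\max}(f_*F)>g-1$.
\item[\rm(ii)] If $\mu_{\max}(f_*F)>g-1$, then $H^0(Y,F\otimes f^*M)\neq0$ for all $M\in\Pic^0(X)$.
\end{itemize}
\end{lemm}
\begin{proof}
The bundle $f_*F$ has rank $\deg f\cdot\rk F$ and has the same sections as $F$.
The Riemann--Hurwitz formula gives $(g-1)\deg f\leq g(Y)-1$, and (i) follows.
If $W\subset f_*F$ has slope greater than $g-1$, then $\chi(W\otimes M)>0$.
Hence $f_*F\otimes M=f_*(F\otimes f^*M)$ has a non-zero section.
\end{proof}

We also need the Narasimhan--Seshadri theorem \cite{NS}, in the form given by Donaldson \cite{Don}.

\begin{theo}\label{theo:NS}
Let $V$ be a stable bundle on a curve $X$ with a smooth area form $dA$.
Then $V$ has a Hermitian metric whose curvature $\Theta$ satisfies
$i\Theta=\frac{2\pi\mu(V)}{\area(X)}\,dA\cdot\mathrm{id}_V$.
\end{theo}

\subsection{Bundles on surfaces}

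We use Bogomolov's theorem in two forms; see \cite[Theorem 3.4.1]{HL} and \cite[\S4]{Laz97}.

\begin{theo}\label{theo:Bog}
Let $S$ be a surface.
\begin{itemize}
\item[\rm(i)] A torsion-free sheaf $\Gcal$ which is slope-semistable for some ample class satisfies $\ch_2(\Gcal)\leq c_1(\Gcal)^2/(2\rk\Gcal)$.
\item[\rm(ii)] A rank $2$ bundle $\Fcal$ with $c_1(\Fcal)^2>4c_2(\Fcal)$ fits in an exact sequence
\[0\to\OO_S(D_1)\to\Fcal\to\Ical\otimes\OO_S(D_2)\to0,\]
where $\Ical$ is an ideal sheaf of finite colength, $(D_1-D_2)^2>0$, and $(D_1-D_2)\cdot H>0$ for all ample $H$.
\end{itemize}
\end{theo}

The next statement is a case of the generic vanishing theorem of Green and Lazarsfeld \cite{GL}.
See \cite{Hac} for morphisms to arbitrary Abelian varieties.

\begin{theo}\label{theo:GV}
Let $a:S\to A$ be a morphism from a surface to an Abelian variety, with $\dim a(S)=2$.
Then $H^1(S,a^*M)=0$ for all $M$ in a dense Zariski open subset of $\Pic^0(A)$.
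\end{theo}

Lastly, we recall the existence theorem of Mukai, Kuleshov and Yoshioka; see \cite[Chapter 10, Theorem 2.7]{Huy}.

\begin{theo}\label{theo:Yosh}
Let $H$ be an ample divisor on a K3 surface, and let $r\geq1$ and $s$ be integers with $H^2-2rs\geq-2$.
There is a torsion-free sheaf of rank $r$, slope-semistable for $H$, with $c_1=H$ and $\ch_2=s-r$.
\end{theo}

\section{Sections of bundles and hyperbolic geometry}\label{sec:beta}

Let $X$ be a curve of genus $g\geq2$.
We give it the metric of curvature $-1$, whose area is $4\pi(g-1)$.
Let $\inj(x)$ be the injectivity radius at $x$, and put
\[\tau_R(X):=\frac{\area\{x\in X:\inj(x)<R\}}{\area(X)}.\]

\begin{theo}\label{theo:beta}
For every $R>0$, we have
\[\beta(X)\leq\frac{1}{2\log\cosh(R/2)}+201\,\tau_{R+1}(X).\]
\end{theo}

We bound a space of sections by integrating a pointwise estimate over large embedded balls.
This idea is familiar from limit multiplicity formulas, as in \cite{DW}.
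Here the estimate must be uniform in the bundle, and must allow short geodesics.

\subsection{A mean value inequality}

Let $V$ be a stable bundle of rank $r$ and slope at most $g-1$, with the metric of Theorem \ref{theo:NS}.
Its curvature is at most $\frac12dA\cdot\mathrm{id}_V$.
Hence a non-zero holomorphic section $s$ satisfies $\Delta\log|s|^2\geq-1$ as a distribution, where $\Delta$ is the hyperbolic Laplacian.
If the metric is $\rho\,|dz|$ in a holomorphic coordinate $z$, then $\Delta\log\rho=1$.
So $\log(\rho|s|^2)$ is subharmonic, and therefore
\begin{equation}\label{eq:subh}
\rho\,|s|^2\ \text{ is subharmonic.}
\end{equation}

Suppose that $\inj(x)\geq R$.
We identify the ball $B(x,R)$ with $\{|z|<\tanh(R/2)\}$, where $\rho=2/(1-|z|^2)$.
Apply the mean value inequality to \eqref{eq:subh} on each circle centred at $0$.
With $\lambda$ the Lebesgue measure, we get
\begin{equation}\label{eq:mean}
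\int_{B(x,R)}|s|^2\,dA\ \geq\ 2\,|s(x)|^2\int_{|z|<\tanh(R/2)}\rho\,d\lambda\ =\ 8\pi\log\cosh(R/2)\,|s(x)|^2.
\end{equation}

\subsection{Short geodesics}

We recall the collar theorem \cite[Theorems 4.1.1 and 4.1.6]{Bus}.
The simple closed geodesics of length $\ell\leq2\arcsinh1$ have pairwise disjoint cylindrical collars.
On such a collar the metric is $dw^2+\rho^2dt^2$, where $w$ is the signed distance to the geodesic, $t\in\R/\Z$, and $\rho=\ell\cosh w$.
On the boundary of the collar, $\rho=\ell\coth(\ell/2)\geq2$.
Every point with $\inj(x)\leq\arcsinh1$ lies in one of these collars and satisfies
\begin{equation}\label{eq:collar}
\sinh\inj(x)=\sinh(\ell/2)\cosh w\geq\rho/2.
\end{equation}
Note that $\rho$ is the conformal factor for the flat coordinate $\int dw/\rho+it$.
Thus \eqref{eq:subh} holds on the whole collar.

Let $U\subset U'$ be the unions of the sets $\{\rho<1/2\}\subset\{\rho<1\}$ over the collars with $\ell<1/2$, and put $X^\circ:=X\smallsetminus U$.
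Each point of $U$ lies on an essential loop of length less than $1/2$, so $\inj<1/4$ on $U$.
By \eqref{eq:collar}, $\inj>1/5$ on $X^\circ$.
We give $H^0(X,V)$ the Hermitian norm $\|s\|^2:=\int_{X^\circ}|s|^2dA$.

\begin{lemm}\label{lem:sup}
Let $C_0:=(8\pi\log\cosh(1/10))^{-1}$.
Then $|s(x)|^2\leq2C_0\|s\|^2$ for all $s\in H^0(X,V)$ and $x\in X^\circ$.
\end{lemm}
\begin{proof}
The function $\log\rho$ is $1$-Lipschitz on each collar.
A point $x\notin U'$ is therefore at distance at least $\log2>1/5$ from $U$.
So $B(x,1/5)$ is embedded and contained in $X^\circ$, and \eqref{eq:mean} gives $|s(x)|^2\leq C_0\|s\|^2$.

This holds in particular on $\partial U'$, where $\rho=1$.
By \eqref{eq:subh} and the maximum principle, $\rho|s|^2\leq C_0\|s\|^2$ on $U'$.
Since $\rho\geq1/2$ on $U'\smallsetminus U$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:beta}]
Let $(s_j)$ be an orthonormal basis of $H^0(X,V)$, and put $b(x):=\sum_j|s_j(x)|^2$.
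Then $h^0(X,V)=\int_{X^\circ}b\,dA$.
The evaluation map $H^0(X,V)\to V_x$ has rank at most $r$, so
\[b(x)\leq r\sup_{\|s\|\leq1}|s(x)|^2.\]
Suppose that $\inj(x)\geq R+1$.
As $\inj$ is $1$-Lipschitz, the ball $B(x,R)$ avoids $U$, and \eqref{eq:mean} yields $b(x)\leq r/(8\pi\log\cosh(R/2))$.
At the other points of $X^\circ$, Lemma \ref{lem:sup} yields $b(x)\leq2C_0r$.
Integrating, we obtain
\[\frac{h^0(X,V)}{r(g-1)}\leq\frac1{2\log\cosh(R/2)}+8\pi C_0\,\tau_{R+1}(X).\]
Finally, $8\pi C_0<201$.
\end{proof}

\section{Modular curves}\label{sec:modular}

Let $\Gamma\subset\PSL_2(\R)$ be a lattice, of covolume $v_\Gamma$.
We call the image of $z\in\HH$ in $\Gamma\backslash\HH$ \emph{$R$-thick} if $B(z,R)$ injects into $\Gamma\backslash\HH$.
The following theorem is proved, in this generality, by Fr\k{a}czyk and Raimbault \cite[Theorems A and B]{FR}.

\begin{theo}\label{theo:FR}
Let $\Gamma$ run through a sequence of congruence arithmetic lattices with $v_\Gamma\to\infty$.
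For each $R>0$, the points of $\Gamma\backslash\HH$ which are not $R$-thick form a set of area $o(v_\Gamma)$.
Moreover, $4\pi\,g(X_\Gamma)/v_\Gamma\to1$.
\end{theo}

Because of the cusps and elliptic points, the metric in this theorem differs from the hyperbolic metric of the compact curve $X_\Gamma$.
We compare them with the Schwarz lemma.

\begin{prop}\label{prop:modular}
Along any sequence as in Theorem \ref{theo:FR}, we have $g(X_\Gamma)\to\infty$ and $\beta(X_\Gamma)\to0$.
\end{prop}
\begin{proof}
The first assertion is part of Theorem \ref{theo:FR}, so we may assume that $g(X_\Gamma)\geq2$.
By Theorem \ref{theo:beta}, it suffices to show that $\tau_R(X_\Gamma)\to0$ for each fixed $R$.

Let $\mathbb D$ be the unit disc with its hyperbolic metric.
There is $\eta>0$ such that every holomorphic map $\psi:\mathbb D\to\mathbb D$ with $\psi(0)=0$ and $|\psi'(0)|\geq1-\eta$ satisfies
\begin{equation}\label{eq:ball}
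\psi(B(0,2R))\supset B(0,R).
\end{equation}
Indeed, if $|\psi_j'(0)|\to1$, a subsequence of $(\psi_j)$ converges locally uniformly to a rotation, by Montel's theorem and the Schwarz lemma.
Rouch\'e's theorem then gives \eqref{eq:ball} for all large $j$ in that subsequence.

Let $p:\HH\to X_\Gamma$ be the natural map, and let $u$ be the norm of its differential for the hyperbolic metrics of $\HH$ and $X_\Gamma$.
The function $u$ is $\Gamma$-invariant, and $u\leq1$ by the Schwarz lemma. Furthermore,
\[\int_{\Gamma\backslash\HH}u^2\,dA=4\pi(g(X_\Gamma)-1)=(1-o(1))\,v_\Gamma.\]
Hence, outside a set $\Omega\subset\Gamma\backslash\HH$ of area $o(v_\Gamma)$, every point is $2R$-thick and satisfies $u\geq1-\eta$.

Take such a point, represented by $z\in\HH$, and identify $(\HH,z)$ with $(\mathbb D,0)$.
Write $p=q\circ\psi$, where $q:\mathbb D\to X_\Gamma$ is a universal covering and $\psi(0)=0$.
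Since $p$ is injective on $B(0,2R)$, the map $q$ is injective on $\psi(B(0,2R))$.
By \eqref{eq:ball}, $\inj(p(z))\geq R$.

Apart from cusps, the set $\{\inj<R\}\subset X_\Gamma$ is thus contained in the image of $\Omega$.
As $u\leq1$, its area is $o(v_\Gamma)=o(\area(X_\Gamma))$.
\end{proof}

\section{An extension theorem}\label{sec:extension}

In this section, $i:Y\hookrightarrow S$ is a curve on a surface, with $y:=Y^2>0$.
In particular, $Y$ is nef.
Let $P\subset\Pic^0(Y)$ be the image of $\Pic^0(S)$, and set $J:=\Pic(Y)/P$.
The identity component $J^0$ is an Abelian variety.
Note that the image of $\Pic(S)$ in $J$ is countable.

\subsection{Pencils of small degree}

The following lemma is due to Reider when $Y$ is ample and the two divisors are linearly equivalent (see \cite[\S2.1]{SV}).
The proof carries over to our setting.

\begin{lemm}\label{lem:Reider}
Let $G,G'$ be effective divisors on $Y$ with disjoint supports and the same class in $J$.
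Assume that their degree $m$ satisfies $0<m<y/4$.
Then there are a divisor $D$ on $S$ and an effective divisor $R$ on $Y$ with $D|_Y\sim G'+R$, such that $x:=D\cdot Y$ satisfies
\[x<y/2,\qquad x-x^2/y\leq m,\qquad x<2m.\]
\end{lemm}
\begin{proof}
Choose $Q\in\Pic^0(S)$ with $Q|_Y\simeq\OO_Y(G'-G)$.
The sections defining $G$ and $G'$ give a surjection $\OO_S\oplus Q^{-1}\to i_*\OO_Y(G)$.
Its kernel $\Fcal$ is a rank $2$ bundle, with $c_1(\Fcal)$ numerically equivalent to $-Y$ and $c_2(\Fcal)=m$.
Since $y>4m$, Theorem \ref{theo:Bog}(ii) provides a subsheaf $\OO_S(-D)\subset\Fcal$ such that $Y-2D$ lies in the positive cone.
Computing $c_2$ from the exact sequence gives $D\cdot(Y-D)\leq m$.

As $Y$ also lies in the positive cone, we have $x<y/2$.
The Hodge index theorem gives $D^2\leq x^2/y$, whence $x-x^2/y\leq m$.

The map $\OO_S(-D)\to\OO_S\oplus Q^{-1}$ does not vanish identically along $Y$.
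Otherwise $D-Y$ would be numerically equivalent to an effective divisor, which would force $x\geq y$.
The restriction of this map to $Y$ lands in the kernel of $\OO_Y\oplus Q^{-1}|_Y\to\OO_Y(G)$, and this kernel is $\OO_Y(-G')$.
So $D|_Y-G'$ is linearly equivalent to an effective divisor $R$.
In particular $x\geq m>0$, and then $x/2<x-x^2/y\leq m$.
\end{proof}

\subsection{Abelian varieties of divisor classes}

For integers $n,n'\geq0$, let $W_{n,n'}\subset J$ be the closed set of classes $Z-Z'$, where $Z$ and $Z'$ are effective of degrees $n$ and $n'$.

\begin{prop}\label{prop:W}
Let $A\subset J^0$ be a non-zero Abelian subvariety.
\begin{itemize}
\item[\rm(i)] If $W_{n,0}$ contains a translate of $A$, then $n\geq y/9$.
\item[\rm(ii)] If $W_{n,n'}$ contains a translate of $A$, then $n+n'\geq y/54$.
\end{itemize}
\end{prop}

For $Y$ ample and $h^1(S,\OO_S)=0$, part (i) is the theorem of Smith and Vogt \cite[\S2.3]{SV}.
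We adapt their argument, which starts from an idea of Abramovich and Harris \cite{AH}.

\begin{proof}
We begin with a construction used in both parts.
Suppose that $W_{n,n'}$ contains a translate $B$ of $A$, and that neither index can be lowered while keeping this property.
Then $m:=2(n+n')$ is positive. Assume that $m<y/4$.

Choose an irreducible closed subvariety $T\subset\mathrm{Sym}^nY\times\mathrm{Sym}^{n'}Y$ which maps onto $B$, and write its points as $t=(Z_t,Z'_t)$.
By minimality, no point of $Y$ lies in all the $Z_t$, or in all the $Z'_t$.
For the same reason, $Z_t$ and $Z'_t$ are disjoint for general $t$.
Let $T^\circ\subset T$ be a dense open set on which they are disjoint and on which $T\to B$ is flat.

Consider the irreducible variety
\[\Sigma:=\{(b_1,b_2,b_3,b_4)\in B^4: b_1+b_2=b_3+b_4\}.\]
Its projection to any two factors is flat and surjective.
Its preimage $\Sigma'$ in $(T^\circ)^4$ is therefore non-empty, flat over $\Sigma$, and flat over any two factors $T^\circ\times T^\circ$.
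So on a dense open subset of $\Sigma'$, the eight divisors $Z_j:=Z_{t_j}$ and $Z'_j:=Z'_{t_j}$ are pairwise disjoint.
The corresponding sums $\sigma:=b_1+b_2$ fill a dense open subset of $B+B$, which is a translate of $A$.

For such a point of $\Sigma'$, Lemma \ref{lem:Reider} applies to
\[G:=Z_1+Z_2+Z'_3+Z'_4\qquad\text{and}\qquad G':=Z'_1+Z'_2+Z_3+Z_4.\]
It yields a divisor $D$ on $S$, with $x=D\cdot Y$, and an effective divisor $R$ of degree $x-m$.
In $J$ we have
\begin{align}
D|_Y+\sigma&=Z_1+Z_2+Z_3+Z_4+R\ \in W_{4n+x-m,\,0},\label{eq:plus}\\
D|_Y-\sigma&=R\ \in W_{x-m,\,0}\qquad\text{if }n'=0.\label{eq:minus}
\end{align}
There are only countably many possible classes $D|_Y\in J$.
For each of them, these membership conditions are closed in $\sigma$.
Since $\C$ is uncountable, one of the divisors $D$ obtained in this way satisfies them for all $\sigma\in B+B$.

To prove (i), take the least $n$ such that $W_{n,0}$ contains a translate of $A$, and suppose that $n<y/9$.
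Then $m=2n<y/4$.
By \eqref{eq:minus} and minimality, $x-2n\geq n$.
So $x-x^2/y\leq2n\leq2x/3$, which gives $x\geq y/3$.
Since $x<y/2$, we get $2n\geq x-x^2/y\geq2y/9$, a contradiction.

To prove (ii), suppose that $n+n'<y/54$, and lower the indices as far as possible.
By \eqref{eq:plus}, a translate of $A$ lies in $W_{k,0}$, where
\[k=4n+x-m<4n+m\leq6(n+n')<y/9.\]
This contradicts (i).
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Write $g:=g(X)$.
By Lemma \ref{lem:twist}(i), the hypotheses imply that
\begin{equation}\label{eq:hyp}
\deg L<Y^2/9\qquad\text{and}\qquad\mu_{\max}(f_*L)>g-1.
\end{equation}
By Lemma \ref{lem:twist}(ii), $L\otimes f^*M$ is effective for every $M\in\Pic^0(X)$.
Proposition \ref{prop:W}(i) shows that the image of $f^*\Pic^0(X)$ in $J$ is zero.
Thus \eqref{eq:hyp} alone implies
\begin{equation}\label{eq:incl}
f^*\Pic^0(X)\subset i^*\Pic^0(S).
\end{equation}

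The homomorphism $i^*:\Pic^0(S)\to\Pic^0(Y)$ is injective.
Otherwise its kernel would contain a non-trivial torsion point.
This point would define a connected \'etale cover of $S$ in which $Y$ splits into at least two disjoint curves of self-intersection $y>0$, contrary to the Hodge index theorem.

So $f^*$ factors through a homomorphism $\Pic^0(X)\to\Pic^0(S)$.
By duality, $f_*:\Jac(Y)\to\Jac(X)$ factors through the Albanese variety of $S$.
Fix an Abel--Jacobi embedding $\iota:X\to\Jac(X)$.
After a translation, we obtain a morphism $a:S\to\Jac(X)$ with $a|_Y=\iota\circ f$.
If $a(S)$ is a curve, it equals $\iota(X)$, and $\iota^{-1}\circ a$ is the required extension.

Suppose instead that $\dim a(S)=2$.
We identify $\Pic^0(\Jac(X))$ with $\Pic^0(X)$ by $\iota^*$.
The kernel of $f^*$ is finite, and the points of large prime order are Zariski dense.
By Theorem \ref{theo:GV}, there is thus $M\in\Pic^0(X)$ of prime order $\ell$ such that $f^*M$ is non-trivial and $H^1(S,a^*M)=0$.

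The bundles $M$, $f^*M$ and $a^*M$ define connected cyclic \'etale covers $X'$, $Y'$ and $S'$ of degree $\ell$.
They come with equivariant maps $f':Y'\to X'$ and $Y'\hookrightarrow S'$, and $Y'=Y\times_XX'$.
Let $L'$ be the pull-back of $L$ to $Y'$.
Then $f'_*L'$ is the pull-back of $f_*L$, and
\[\deg L'=\ell\deg L,\qquad (Y')^2=\ell y,\qquad g(X')-1=\ell(g-1).\]
So \eqref{eq:hyp} holds for the covers, and hence so does \eqref{eq:incl}.
On tangent spaces, this says that $f'^*H^1(X',\OO_{X'})$ lies in the image of $H^1(S',\OO_{S'})$.
Taking eigenspaces for the covering group, we find
\[f^*H^1(X,M)\subset i^*H^1(S,a^*M)=0.\]
But $h^1(X,M)=g-1>0$, and $f^*$ is injective on cohomology because of the trace map.
This contradiction ends the proof. \qed

\section{Curves on K3 surfaces}\label{sec:K3}

A curve on a K3 surface may have no more special line bundles than a general curve has.
It still carries bundles of higher rank with many sections, obtained by restriction from the surface (compare \cite{FL}).
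We show how they can replace the line bundle in Theorem \ref{C}.

\subsection{From bundles to divisors}

The next lemma is a version, in terms of slope stability, of a principle from wall-crossing: a very large wall for a sheaf supported on a curve comes from a subobject of rank one.

\begin{lemm}\label{lem:rank}
Let $i:Y\hookrightarrow S$ be an ample curve on a surface, with $y:=Y^2$.
Let $\Ecal$ be a bundle of rank $r\geq7$ on $S$, slope-semistable for $Y$, with $c_1(\Ecal)=Y$ and $\ch_2(\Ecal)\geq0$.
Let $M\in\Pic^0(Y)$ satisfy $H^0(Y,\Ecal|_Y\otimes M)\neq0$.
Then
\[M\simeq\OO_S(D)|_Y\otimes\OO_Y(Z-Z')\]
for a divisor $D$ on $S$ and effective divisors $Z,Z'$ on $Y$ with $\deg Z+\deg Z'\leq5y/r$.
\end{lemm}
\begin{proof}
Degrees and slopes on $S$ are taken with respect to $Y$.
The dual $\Fcal:=\Ecal^\vee$ is semistable of slope $-y/r$, and there is a non-zero map $\Fcal\to i_*M$.
Its image is $i_*M(-Z)$ for an effective divisor $Z$, of degree $z$ say.
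Its kernel $\Kcal$ has rank $r$, and
\[c_1(\Kcal)=-2Y,\qquad \ch_2(\Kcal)=\ch_2(\Fcal)+y/2+z\geq y/2+z.\]

Let $\Gcal_1,\dots,\Gcal_l$ be the Harder--Narasimhan quotients of $\Kcal$.
Write $r_j$ for their ranks and $-(t_j+1/r)y$ for their slopes, with $t_1<\dots<t_l$.
The semistability of $\Fcal$ gives $t_1\geq0$, and the value of $c_1(\Kcal)$ gives $\sum r_jt_j=1$.
By Theorem \ref{theo:Bog}(i) and the Hodge index theorem, $\ch_2(\Gcal_j)\leq r_j(t_j+1/r)^2y/2$.
Summing over $j$, we get
\[1+\frac{2z}{y}\ \leq\ \sum_j r_jt_j^2+\frac3r\ \leq\ t_l+\frac3r\ \leq\ \frac1{r_l}+\frac3r.\]
Since $r\geq7$, it follows that
\[r_l=1,\qquad t_l\geq1-\frac3r,\qquad z\leq\frac{3y}{2r}.\]

Let $\Kcal'$ be the kernel of $\Kcal\to\Gcal_l$.
It has rank $r-1$ and degree $(t_l+1/r-2)y\geq-y-2y/r$.
The quotient $\Qcal:=\Fcal/\Kcal'$ fits in an exact sequence
\[0\to\Gcal_l\to\Qcal\to i_*M(-Z)\to0.\]
We claim that $\Qcal$ is torsion-free.
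Its torsion subsheaf embeds in $i_*M(-Z)$, so it has first Chern class $Y$ if it is non-zero.
Its preimage in $\Fcal$ would then have rank $r-1$ and degree at least $-2y/r$.
This exceeds $-(r-1)y/r$, which contradicts the semistability of $\Fcal$.

Hence $\Qcal=\Ical\otimes\OO_S(D)$ for an ideal sheaf $\Ical$ of finite colength, and $D\cdot Y=-y-\deg\Kcal'\leq2y/r$.
Write $\Ical\cdot\OO_Y=\OO_Y(-Z')$.
The surjection $\Qcal|_Y\to M(-Z)$ identifies $M(-Z)$ with $\Qcal|_Y$ modulo torsion, that is, with $\OO_S(D)|_Y\otimes\OO_Y(-Z')$.
Finally, $\deg Z'=D\cdot Y+z\leq7y/(2r)$.
\end{proof}

\subsection{A lower bound for $\beta$}

We now apply the lemma in rank $271$.

\begin{prop}\label{prop:K3}
Let $Y$ be an ample curve on a K3 surface $S$.
If there is a non-constant morphism $f:Y\to X$ with $g(X)\geq2$, then $\beta(X)>271^{-2}$.
\end{prop}
\begin{proof}
Put $r:=271$, and suppose that $\beta(X)\leq r^{-2}$.
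Since $\beta(X)\geq1/(g(X)-1)$, we have $g(Y)\geq g(X)>r^2$.
Let $s:=\lfloor g(Y)/r\rfloor$, so that $s\geq r$.
As $y=Y^2=2g(Y)-2$, we have $y-2rs\geq-2$.

Apply Theorem \ref{theo:Yosh} with $H=Y$, and take the double dual of the resulting sheaf.
This gives a slope-semistable bundle $\Ecal$ of rank $r$, with $c_1(\Ecal)=Y$ and $\ch_2(\Ecal)\geq s-r\geq0$.
The bundles $\Ecal^\vee$ and $\Ecal(-Y)$ are semistable of negative slope, so they have no non-zero sections.
By Serre duality and Riemann--Roch,
\[h^0(Y,\Ecal|_Y)\geq h^0(S,\Ecal)\geq\chi(\Ecal)\geq r+s>g(Y)/r>\beta(X)\,(g(Y)-1)\,r.\]
Lemma \ref{lem:twist} shows that $H^0(Y,\Ecal|_Y\otimes M)\neq0$ for all $M$ in the non-zero Abelian variety $A:=f^*\Pic^0(X)$.

Here $\Pic^0(S)=0$, so $J=\Pic(Y)$.
By Lemma \ref{lem:rank}, $A$ is covered by countably many closed sets $D|_Y+W_{n,n'}$ with $n+n'\leq5y/271$.
It is therefore contained in one of them.
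Since $5/271<1/54$, this contradicts Proposition \ref{prop:W}(ii).
\end{proof}

\section{A uniform isogeny estimate}\label{sec:final}

\subsection{The remaining classes}

For the other classes of the introduction, we only need to find a line bundle to which Theorem \ref{C} applies.
Recall that a rational surface has no non-constant morphism to a curve of positive genus.

\begin{prop}\label{prop:classes}
Let $f:Y\to X$ be a non-constant morphism of curves, with $g(X)\geq2$.
\begin{itemize}
\item If $Y$ is in class {\rm(a)}, then $\beta(X)\geq1/100$.
\item If $Y$ is in class {\rm(c)}, then $\beta(X)\geq c_n:=2\,n^{-1}(9n)^{-n}$.
\item If $Y$ is in class {\rm(d)}, then $\beta(X)\geq\delta^2/81$.
\item If $Y$ is in class {\rm(e)}, then either $\beta(X)\geq1/100$, or $g(X)$ is bounded in terms of $(S,H)$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Class} (a).
Let $D_j$ be the invariant curves of the toric surface $S$, and let $\nu_j$ be the primitive generators of the corresponding rays; we refer to \cite{Ful} for the standard facts used here.
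As $g(Y)\geq2$, the curve $Y$ is none of the $D_j$, so $Y\cdot D_j\geq0$.
Thus $Y$ is nef and $K_S\cdot Y\leq0$, whence $Y^2\geq2g(Y)-2>0$.
Write $Y\sim\sum a_jD_j$.
The polygon $\Pi:=\{u\in\R^2:\langle u,\nu_j\rangle\geq-a_j\text{ for all }j\}$ has area $Y^2/2$.

By averaging over translations, there is $w\in\R^2$ such that $\frac1{10}\Pi+w$ contains at least $Y^2/200$ lattice points.
These points index a basis of $H^0(S,\OO_S(D))$, where
\[D:=\sum_j\big\lfloor a_j/10-\langle w,\nu_j\rangle\big\rfloor D_j.\]
Since $\sum\langle w,\nu_j\rangle D_j$ is numerically trivial, we have $D\cdot Y\leq Y^2/10$.
In particular, $D-Y$ is not linearly equivalent to an effective divisor.
So $L:=\OO_S(D)|_Y$ satisfies $\deg L<Y^2/9$ and $h^0(L)\geq(g(Y)-1)/100$.
As $f$ cannot extend to $S$, Theorem \ref{C} gives $\beta(X)\geq1/100$.

\emph{Class} (c).
Let $Y\subset\PP^n$ be cut out by equations of degrees $d_1\leq\dots\leq d_{n-1}=:d$.
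The first $n-2$ equations define a possibly singular surface $S_0$.
It is smooth along the smooth ample Cartier divisor $Y$, so it has finitely many singular points.
Being a complete intersection, it is normal and irreducible.
Let $S\to S_0$ be a resolution which is an isomorphism over the smooth locus.
On $S$ we have $Y^2=d\prod_{j=1}^{n-1}d_j$.

Let $k$ be the largest integer less than $d/9$, and put $L:=\OO_Y(k)$, so that $\deg L<Y^2/9$.
By the Hilbert series of a complete intersection, $h^0(L)$ is at least the number of solutions of
\[a+b+e_1+\dots+e_{n-1}=k\]
in non-negative integers with $e_j<d_j$.
We may choose each of $a,e_1,\dots,e_{n-1}$ at most $k/n$, and then solve for $b$.
Since $\lfloor k/n\rfloor+1\geq(k+1)/n\geq d/(9n)$, this gives $h^0(L)\geq(9n)^{-n}\,Y^2$.
Adjunction gives $g(Y)-1<nY^2/2$.

Suppose that $\beta(X)<c_n$.
By Theorem \ref{C}, $f$ extends to $S$, which is impossible if $n=2$.
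If $n>2$, a general hyperplane section of $S_0$ avoids the singular points and is a smooth complete intersection curve in $\PP^{n-1}$.
It has positive self-intersection on $S$, so it is not contained in a fibre of $S\to X$, and it maps onto $X$.
As $c_n<c_{n-1}$, we reach a contradiction by induction on $n$.

\emph{Class} (d).
Blowing up the singular points embeds $Y$ in a rational surface, with $Y^2=d^2-\sum m_i^2\geq\delta d^2$.
Let $k$ be the largest integer less than $\delta d/9$, and let $L$ be the pull-back of $\OO_{\PP^2}(k)$ to $Y$.
Then $\deg L=kd<Y^2/9$.
Since $k<d$ and $g(Y)-1<d^2/2$, we have
\[h^0(L)\geq\frac{(k+1)(k+2)}2>\frac{\delta^2d^2}{162}>\frac{\delta^2}{81}\,(g(Y)-1).\]
We conclude by Theorem \ref{C}, as in class (a).

\emph{Class} (e).
Let $Y\in|dH|$, let $k$ be the largest integer less than $d/9$, and put $L:=\OO_S(kH)|_Y$.
Then $\deg L<Y^2/9$ and $h^0(L)\geq h^0(S,\OO_S(kH))$.
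As $d\to\infty$, this last number is asymptotic to $d^2H^2/162$, while $g(Y)-1$ is asymptotic to $d^2H^2/2$.
So $h^0(L)\geq(g(Y)-1)/100$ for all $d\geq d_0$, where $d_0$ depends only on $(S,H)$.

If $d\geq d_0$ and $\beta(X)<1/100$, then $f$ extends to $S$, and $g(X)\leq h^0(S,\Omega^1_S)$.
If $d<d_0$, then $g(X)\leq g(Y)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix one of the five classes.
Suppose that its curves dominate $X_\Gamma$ for a sequence of congruence lattices with $v_\Gamma\to\infty$.
By Proposition \ref{prop:modular}, $g(X_\Gamma)\to\infty$ and $\beta(X_\Gamma)\to0$.
This contradicts Proposition \ref{prop:K3} in case (b), and Proposition \ref{prop:classes} in the other cases.
\end{proof}

\subsection{Back to elliptic curves}

It remains to translate Theorem \ref{B} by means of the modular interpretation.

\begin{proof}[Proof of Theorem \ref{A}]
Let $v$ be the constant of Theorem \ref{B}, and set $N:=6v/\pi$.
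Let $j\in K\smallsetminus\C$ be the $j$-invariant of $E$.
Let $\mathcal M\subset\overline K$ be the field generated over $\C(j)$ by the values of the Weber function of $E$ at its non-zero torsion points.
It is the field of modular functions of all levels, and $\Gal(\mathcal M/\C(j))=\SL_2(\widehat\Z)/\{\pm1\}$; see \cite[Chapter 6]{Shi}.

The image of $G_E$ in this group is the open subgroup $\Gal(\mathcal M/\mathcal M\cap K)$.
It is the closure of a congruence subgroup $\Gamma\subset\PSL_2(\Z)$, and $\C(X_\Gamma)\simeq\mathcal M\cap K$.
Thus $Y$ dominates $X_\Gamma$, and Theorem \ref{B} gives $\frac\pi3[\PSL_2(\Z):\Gamma]=v_\Gamma\leq v$.
Hence
\[[\SL_2(\widehat\Z):G_E]\leq2\,[\PSL_2(\Z):\Gamma]\leq N.\]

The group $\SL_2(\widehat\Z)$ acts transitively on the cyclic subgroups of order $m$ of $E$, and there are at least $m$ of them.
So every Galois-stable cyclic subgroup of $E$ has order at most $N$.
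In particular, every $K$-rational torsion point has order at most $N$.
The group $E(K)_{\mathrm{tors}}$ is then finite and generated by two elements, so its order is at most $N^2$.

For the last assertion we argue as in \cite[\S6.3]{GP}.
Since $E$ is non-isotrivial, it has no complex multiplication, so $\Hom_{\overline K}(E,E')=\Z\varphi$ for some isogeny $\varphi$.
The kernel of $\varphi$ is cyclic, for otherwise $\varphi$ would be divisible by an integer greater than $1$.
The Galois group sends the generator $\varphi$ to $\pm\varphi$, so it preserves $\ker\varphi$.
Therefore $\deg\varphi\leq N$.
\end{proof}

\end{document}
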